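\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Scattering and blow-up for nonlinear Schr\"odinger equations\\ on open books and products of star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study intercritical nonlinear Schr\"odinger equations on open books, that is, on half-spaces of $\R^d$ glued along a hyperplane, and more generally on products of star graphs with a Euclidean space. The dimension and the nonnegative self-adjoint coupling are arbitrary, and the nonlinearity may differ from page to page, also in sign. We prove that every finite energy solution scatters in the defocusing case. In the other cases we prove the dichotomy between scattering and blow-up or grow-up below the mass-energy threshold given by the sharp Gagliardo--Nirenberg inequality. The main tool is an interaction Morawetz estimate in which the solution also interacts with its mirror images.
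\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

This paper concerns the long-time behavior of large solutions of nonlinear Schr\"odinger equations on branched spaces of any dimension. The basic example is the \emph{open book} $\mathcal G\times\R^{d-1}$, where $\mathcal G$ is a star graph. It consists of $N$ half-spaces, the pages, which share their boundary, the binding. We treat at the same time all products
\[
\mathcal G_1\times\dots\times\mathcal G_k\times\R^{d-k},\qquad 1\le k\le d,
\]
of star graphs with $N_1,\dots,N_k$ edges. Such a space has $N=N_1\cdots N_k$ pages, each a copy of
\[
\Omega=(0,\infty)^k\times\R^{d-k},\qquad\text{with walls }\ \Gamma_i=\{x\in\overline\Omega:x_i=0\},\quad 1\le i\le k .
\]
A function on it is a map $u:\Omega\to\C^N$, and the equation reads
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu=Hu+F(u),\qquad (t,x)\in\R\times\Omega .
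\end{equation}

We first define the Laplacian $H$. For each wall we fix an orthogonal projection $\Pi_i$ on $\C^N$ and a Hermitian matrix $\Lambda_i=\Pi_i\Lambda_i\Pi_i\ge0$. We assume that these $2k$ matrices commute with one another. Set
\begin{gather*}
X=\{f\in H^1(\Omega;\C^N):\ f=\Pi_if\text{ on }\Gamma_i,\ 1\le i\le k\},\\
\hh(f)=\|\nabla f\|_2^2+b(f),\qquad b(f)=\sum_{i=1}^k\int_{\Gamma_i}\bar f\cdot\Lambda_if .
\end{gather*}
Then $H$ is the self-adjoint operator of the form $\hh$ on $X$, and $\|f\|_X^2=\hh(f)+\|f\|_2^2$.

The commutation assumption is automatic on an open book. On a product it holds when $\Pi_i,\Lambda_i$ act on the $i$-th factor of $\C^N=\C^{N_1}\otimes\dots\otimes\C^{N_k}$. Every nonnegative self-adjoint vertex condition on a star graph is given by a pair $(\Pi,\Lambda)$ as above \cite{BK}. If $\Pi$ projects onto the constant vectors and $\Lambda=\gamma\Pi$, we obtain the \emph{Kirchhoff} coupling for $\gamma=0$ and the \emph{repulsive delta} coupling for $\gamma>0$. The Dirichlet, Neumann, and repulsive Robin and $\delta'$ conditions are also included.

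The nonlinearity is $F=\nabla G$, the gradient being taken in $\R^{2N}$. We assume that $G\in C^1(\C^N;\R)$, that $F$ is locally Lipschitz, and that
\[
G(\lambda z)=|\lambda|^{p+1}G(z)\quad(\lambda\in\C),\qquad p>1+\frac4d,\qquad (d-2)p<d+2 .
\]
The model case is
\begin{equation}\label{model}
G(z)=\frac1{p+1}\sum_{n=1}^N\mu_n|z_n|^{p+1},\qquad F(z)=\big(\mu_n|z_n|^{p-1}z_n\big)_{n=1}^N,\qquad\mu_n\in\R .
\end{equation}
For two pages and a delta coupling, this is the equation on $\R^d$ with a delta potential on a hyperplane and a nonlinear coefficient that jumps across it. The mass and the energy are
\[
M(f)=\|f\|_2^2,\qquad E(f)=\frac12\hh(f)+\int_\Omega G(f).
\]
The local theory is standard, and we give its proof in Section \ref{sec:pre}.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
For every $u_0\in X$ there is a unique maximal solution $u\in C((T_-,T_+);X)$ of \eqref{NLS} with $u(0)=u_0$. It conserves $M$ and $E$. If $T_\pm$ is finite, then $\|u(t)\|_X\to\infty$ as $t\to T_\pm$.
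\end{theorem}

On $\R^d$ the global behavior is well understood. Defocusing solutions scatter, by Ginibre--Velo \cite{GV} and Nakanishi \cite{Na}. Focusing solutions below the mass-energy of the ground state either scatter or are unbounded in $H^1$; see \cite{DHR,FXC,AN,DWZ}, where the scattering part uses the method of Kenig and Merle \cite{KM}. In dimension one these results were extended to a repulsive delta potential by Banica--Visciglia \cite{BV} and Ikeda--Inui \cite{II}. Hamano, Ikeda, Inui and Shimizu \cite{HIIS} extended them to star graphs with Kirchhoff or repulsive delta coupling. Our aim is to settle the corresponding problem for branched spaces of dimension $d\ge2$.

\subsection{Main results}

\begin{definition}
A solution $u$ \emph{scatters} in positive time if $T_+=\infty$ and $\|u(t)-e^{-itH}u_+\|_X\to0$ as $t\to\infty$ for some $u_+\in X$. It \emph{blows up} in positive time if $T_+<\infty$. It \emph{grows up} in positive time if $T_+=\infty$ and $\sup_{t\ge0}\|u(t)\|_X=\infty$. The definitions for negative time are analogous.
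\end{definition}

We use the exponents
\[
r=p+1,\quad \alpha=\frac{d(p-1)}2,\quad \beta=\frac{r-\alpha}2,\quad \sigma=\frac{2\beta}{\alpha-2},\quad
\theta=\frac\alpha r,\quad q=\frac2\theta,\quad a=\frac{p-1}{1-\theta}.
\]
The assumption on $p$ means that $2<\alpha<r$. Let $C_*\ge0$ be the smallest nonnegative constant such that
\begin{equation}\label{sharpGN}
-\int_\Omega G(f)\le C_*M(f)^\beta\|\nabla f\|_2^\alpha\qquad(f\in X).
\end{equation}
It does not depend on the $\Lambda_i$, and it is positive exactly when $G$ takes a negative value. In that case we define
\[
y_*=(\alpha C_*)^{-2/(\alpha-2)},\qquad e_*=\Big(\frac12-\frac1\alpha\Big)y_* .
\]

\begin{theorem}[Dichotomy below the threshold]\label{thm:main}
Suppose that $G$ takes a negative value. Let $u_0\in X$ satisfy $M(u_0)^\sigma E(u_0)<e_*$. Then exactly one of the following cases occurs.
\begin{itemize}
\item \emph{(Scattering)} $M(u_0)^\sigma\|\nabla u_0\|_2^2<y_*$. The solution scatters in both time directions, and $\|u\|_{L^a(\R;L^r)}$ has a bound that depends on $u_0$ only through $M(u_0)$ and $E(u_0)$.
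\item \emph{(Blow-up or grow-up)} $M(u_0)^\sigma\|\nabla u_0\|_2^2>y_*$. In each time direction the solution blows up or grows up. If $|x|u_0\in L^2$, it blows up in both directions.
\end{itemize}
\end{theorem}

For Kirchhoff and delta couplings, the threshold is the Euclidean threshold of the most focusing page.

\begin{corollary}[Kirchhoff and delta couplings]\label{cor:K}
Let each $\mathcal G_i$ have at least two edges and a Kirchhoff or repulsive delta coupling. Let $G$ be given by \eqref{model}, with $\nu:=\max_n(-\mu_n)>0$. Let $Q$ be the ground state of $-\Delta Q+Q=\nu Q^p$ on $\R^d$. Then Theorem \ref{thm:main} holds with
\[
y_*=\|Q\|_2^{2\sigma}\|\nabla Q\|_2^2,\qquad e_*=\|Q\|_2^{2\sigma}\Big(\frac12\|\nabla Q\|_2^2-\frac\nu r\|Q\|_r^r\Big),
\]
the norms being taken on $\R^d$.
\end{corollary}

In the defocusing case there is no restriction on the data. Some of the pages may be linear.

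\begin{theorem}[Defocusing case]\label{thm:def}
Suppose that $G\ge0$. Then every solution with $u_0\in X$ scatters in both time directions, with a bound on $\|u\|_{L^a(\R;L^r)}$ as in Theorem \ref{thm:main}.
\end{theorem}

We close this subsection with some related work. The linear theory of open books is studied in \cite{AK}. Ground states on open books and on products of $\R^m$ with a compact graph are the subject of \cite{LS} and \cite{SVV}. The scalar equation on a half-space with a Dirichlet or Neumann condition reduces by reflection to symmetric solutions on $\R^d$, which are studied in \cite{In}. Forcella and Visciglia \cite{FV} proved defocusing scattering on $\R^d$ for a class of repulsive potentials that depend on one variable. We know of no earlier large data scattering theorem on an open book with three or more pages in dimension $d\ge2$. For $d=1$, Kirchhoff or delta coupling and equal $\mu_n$, our statements are those of \cite{HIIS}, with a different proof.

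\subsection{Idea of proof and our contribution}

The binding causes three difficulties. The normal momentum is not conserved. Normal Galilean boosts do not map solutions to solutions. Finally, $F$ need not preserve the coupling condition, so Strichartz estimates cannot in general be applied to $\nabla u$.

To deal with the first, we extend $u$ evenly to $\R^d$. The extension does not solve an equation on $\R^d$ of the same type. However, its mass and momentum densities obey the Euclidean conservation laws, up to one boundary term with a favorable sign. This gives an interaction Morawetz identity in which $u$ interacts with itself and with its mirror images. For the second difficulty, we use boosts only in the form domain $X$, which is invariant under multiplication by $e^{-i\xi\cdot x}$ for every $\xi$. Hence \eqref{sharpGN} applies to all localized and boosted pieces of $u$, wherever they lie. The result is the decay of $\|u(t)\|_r$ in time average, uniformly below the threshold. We turn this decay into scattering by an induction on the action, which estimates no derivative in a space-time norm. No profile decomposition is needed, and no nonlinear scattering theorem on $\R^d$.

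Several ingredients are due to others. Interaction Morawetz estimates come from \cite{CKSTT}, and versions on domains from \cite{PV}. Averaging over scales and optimizing over boosts, for a focusing equation, is the method of Dodson and Murphy \cite{DM}. The induction, in which one removes a wave that has already dispersed, goes back to Bourgain \cite{Bo} and Nakanishi \cite{Na}. The linear estimates rest on a splitting into scalar channels, which for Kirchhoff and delta couplings is the odd-even decomposition of \cite{HIIS}. The blow-up argument follows Glassey \cite{Gl} and Du--Wu--Zhang \cite{DWZ}.

\subsection{Remarks and organization of the paper}

We do not treat attractive couplings or the two endpoint values of $p$. Constants may depend on $d,p,N,G$ and the coupling. Inner products are linear in the second variable, and repeated indices $l,m$ are summed from $1$ to $d$. The assumptions on $G$ give
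\begin{equation}\label{F}
|F(z)-F(w)|\lesssim(|z|+|w|)^{p-1}|z-w|,\qquad \bar z\cdot F(z)=rG(z).
\end{equation}
When $G\ge0$ we set $y_*=e_*=\infty$, so that Theorem \ref{thm:def} is proved together with the scattering part of Theorem \ref{thm:main}.

Section \ref{sec:var} contains the variational estimates. Section \ref{sec:pre} contains the linear estimates, the local theory and the virial identities. The Morawetz estimate is proved in Section \ref{sec:mor}, scattering in Section \ref{sec:sca}, and the blow-up statement in Section \ref{sec:blow}.

\section{Variational argument}\label{sec:var}

\subsection{The Gagliardo--Nirenberg inequality}

Even reflection in the walls maps $H^1(\Omega)$ into $H^1(\R^d)$. Therefore
\begin{equation}\label{GN}
\|f\|_r^r\lesssim M(f)^\beta\|\nabla f\|_2^\alpha\qquad(f\in X),
\end{equation}
and $X\subset L^{r_1}$ for some $r_1>r$. In particular $C_*<\infty$. We identify $C_*$ in the setting of Corollary \ref{cor:K}.

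\begin{proof}[Proof of Corollary \ref{cor:K}, given Theorem \ref{thm:main}]
Let $C_0$ be the best constant in $\frac\nu r\|g\|_r^r\le C_0\|g\|_2^{2\beta}\|\nabla g\|_2^\alpha$ on $\R^d$. It is attained at $Q$ \cite{We}, and $\|\nabla Q\|_2^2=\alpha\frac\nu r\|Q\|_r^r$ by the Pohozaev identity. These two facts give the stated formulas once we show that $C_*=C_0$.

Functions supported inside a page with $\mu_n=-\nu$ show that $C_*\ge C_0$. For the converse, label the pages by $n\in\prod_i\mathbb Z/N_i\mathbb Z$, and let $f\in X$. For each $n$, the $2^k$ pages $n+\{0,1\}^k$ form a copy of $\R^d$. The restriction $f^{(n)}$ of $f$ to this copy lies in $H^1(\R^d)$, so
\[
\frac\nu r\|f^{(n)}\|_r^r\le C_0M(f)^\beta\|\nabla f\|_2^{\alpha-2}\,\|\nabla f^{(n)}\|_2^2 .
\]
Every page belongs to exactly $2^k$ of the copies. Summing over $n$ and using $-\mu_n\le\nu$, we get $C_*\le C_0$.
\end{proof}

\subsection{Potential well sets}

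Define
\[
\kappa(f)=\alpha C_*M(f)^\beta\|\nabla f\|_2^{\alpha-2},\qquad K(f)=\|\nabla f\|_2^2+\frac12b(f)+\alpha\int_\Omega G(f).
\]
If $C_*>0$, then $\kappa(f)=(M(f)^\sigma\|\nabla f\|_2^2/y_*)^{\alpha/2-1}$. If $C_*=0$, then $\kappa\equiv0$. In both cases \eqref{sharpGN} says that
\begin{equation}\label{kappa}
-\alpha\int_\Omega G(f)\le\kappa(f)\|\nabla f\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:well}
Let $f\in X$.
\begin{enumerate}
\item[(i)] If $\kappa(f)\le1$, then $E(f)\ge(\frac12-\frac1\alpha)\hh(f)$ and $\kappa(f)\le(M(f)^\sigma E(f)/e_*)^{\alpha/2-1}$.
\item[(ii)] If $\kappa(f)>1$, then $M(f)^\sigma K(f)\le-\alpha\big(e_*-M(f)^\sigma E(f)\big)$.
\item[(iii)] If $M(f)^\sigma E(f)<e_*$, then $\kappa(f)\neq1$, and the sign of $\kappa-1$ is constant along the solution with data $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) follows from \eqref{kappa}, and the second from the first. For (ii), use
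\[
K(f)=\alpha E(f)-\Big(\frac\alpha2-1\Big)\|\nabla f\|_2^2-\frac{\alpha-1}2\,b(f)
\]
and $(\frac\alpha2-1)y_*=\alpha e_*$. Part (iii) follows from (i), the conservation laws and continuity.
\end{proof}

For $\omega>0$ and $s\in\R$, set
\[
\|f\|_\omega^2=\hh(f)+\omega M(f),\qquad S(f)=E(f)+\frac\omega2M(f),\qquad PW(s)=\{f\in X:\kappa(f)<1,\ S(f)\le s\}.
\]

\begin{lemma}\label{lem:PW}
Let $u_0\ne0$ satisfy $\kappa(u_0)<1$ and $M(u_0)^\sigma E(u_0)<e_*$. There are $\omega>0$, $s_0>S(u_0)$, $L<\infty$ and $\kappa_0<1$, depending on $u_0$ only through its mass and energy, with the following properties.
\begin{enumerate}
\item[(i)] Every $f\in PW(s_0)$ satisfies $\|f\|_\omega\le L$ and $\kappa(f)\le\kappa_0$. For $s\le s_0$, solutions with data in $PW(s)$ are global and stay in $PW(s)$.
\item[(ii)] If $f\in X$ and $\frac12\|f\|_\omega^2\le s_0$, then $\kappa(f)<1$.
\end{enumerate}
\end{lemma}

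\begin{proof}
We have $E(u_0)>0$ by Lemma \ref{lem:well}(i). Take $\omega=2\sigma E(u_0)/M(u_0)$. By the weighted inequality of arithmetic and geometric means,
\[
A^\sigma B\le M(u_0)^\sigma E(u_0)\Big(\frac{B+\omega A/2}{S(u_0)}\Big)^{\sigma+1}\qquad(A,B\ge0).
\]
Hence there are $s_0>S(u_0)$ and $e_0<e_*$ such that $A,B\ge0$ and $B+\omega A/2\le s_0$ imply $A^\sigma B\le e_0$. With $(A,B)=(M(f),E(f))$, Lemma \ref{lem:well} and Theorem \ref{thm:lwp} give (i). With $(A,B)=(M(f),\hh(f)/2)$ we get $M(f)^\sigma\|\nabla f\|_2^2\le2e_0<y_*$, which is (ii).
\end{proof}

From now on $\omega,s_0,L,\kappa_0$ are fixed as in Lemma \ref{lem:PW}, and constants may also depend on them. The next lemma places no condition on the support of $\chi$ or on the direction of $\xi$.

\begin{lemma}[Localized coercivity]\label{lem:coer}
There are $\tau,c>0$ such that
\[
\|\nabla(e^{-i\xi\cdot x}\chi u)\|_2^2+\alpha\int_\Omega G(\chi u)\ge c\|\chi u\|_r^r
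\]
for all $u\in PW(s_0)$, all $\xi\in\R^d$, and all smooth $\chi:\R^d\to[0,1]$ with $|\nabla\chi|\le\tau$.
\end{lemma}

\begin{proof}
Only the first term depends on $\xi$, so we may assume that $\xi$ minimizes it. The function $f=e^{-i\xi\cdot x}\chi u$ belongs to $X$, because it is a scalar multiple of $u$ at each point. Moreover
\[
M(f)\le M(u),\qquad \|\nabla f\|_2\le\|\nabla(\chi u)\|_2\le\|\nabla u\|_2+\tau M(u)^{1/2}.
\]
For small $\tau$ this gives $\kappa(f)\le(1+\kappa_0)/2$. By \eqref{kappa}, the left side is then at least $\frac{1-\kappa_0}2\|\nabla f\|_2^2$. Since $\alpha>2$ and $f$ is bounded in $H^1$, \eqref{GN} gives $\|f\|_r^r\lesssim\|\nabla f\|_2^2$.
\end{proof}

\section{Preliminaries for the proof of scattering}\label{sec:pre}

\subsection{Dispersive and Strichartz estimates}

\begin{lemma}\label{lem:lin}
We have $D(H)\subset H^2(\Omega;\C^N)$. The operator $(H+\omega)^{-1}$ is bounded on $L^{r'}$, and
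\begin{equation}\label{disp}
\|e^{-itH}f\|_r\lesssim|t|^{-\theta}\|f\|_{r'} .
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis of $\C^N$ that diagonalizes all the $\Pi_i$ and $\Lambda_i$. Then $H$ is a direct sum of $N$ scalar operators $h_1+\dots+h_d$. Here $h_l=-\partial_l^2$ acts on the line, or on the half-line with the Dirichlet condition or a Robin condition $f'(0)=\lambda f(0)$, $\lambda\ge0$. The $h_l$ are nonnegative and commute. Hence $\|\partial_l\partial_mf\|_2\le\|h_l^{1/2}h_m^{1/2}f\|_2\le\|Hf\|_2$, which is the first claim.

Extend $f\in C_c^\infty(0,\infty)$ to the line, as an odd function in the Dirichlet case and by
\[
f(-x)=f(x)-2\lambda\int_0^xe^{-\lambda(x-y)}f(y)\,dy\qquad(x>0)
\]
in the Robin case. In the latter case $f'-\lambda f$ is odd. The free Schr\"odinger and heat flows preserve oddness, so $e^{-ith_l}f$ and $e^{-th_l}f$ are the restrictions of the free evolutions of the extension. The extension is bounded on every Lebesgue space, by Young's inequality. Thus $e^{-tH}$ is bounded on $L^{r'}$ uniformly in $t>0$, which gives the bound on the resolvent. Also the kernel of $e^{-itH}$ is $O(|t|^{-d/2})$. Interpolation with the $L^2$ bound gives \eqref{disp}, since $\theta=d(\frac12-\frac1r)$.
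\end{proof}

For an interval $I$ we write $\|u\|_I=\|u\|_{L^a(I;L^r)}$. From $2<\alpha<r$ we get $0<\theta<1$, $a>q>2$ and $a>p$. We also have
\[
\frac1{q'}=\frac{p-1}a+\frac1q,\qquad 1+\frac1a=\theta+\frac pa .
\]
So \eqref{disp}, the Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument give the usual estimates (see \cite{Ca,CW}). For $t_1\in I$ and $\mathcal DU(t)=\int_{t_1}^te^{-i(t-s)H}U(s)\,ds$, they read
\begin{gather}
\|e^{-itH}f\|_{L^qL^r}\lesssim\|f\|_2,\qquad
\|\mathcal DU\|_{L^\infty(I;L^2)\cap L^q(I;L^r)}\lesssim\|U\|_{L^{q'}(I;L^{r'})},\label{str}\\
\|\mathcal DU\|_I\lesssim\|U\|_{L^{a/p}(I;L^{r'})}.\label{kato}
\end{gather}
By H\"older's inequality and \eqref{str},
\begin{equation}\label{interp}
\|e^{-itH}f\|_I\lesssim\|f\|_2^{q/a}\sup_{t\in I}\|e^{-itH}f\|_r^{1-q/a}.
\end{equation}

\subsection{Local theory and long time perturbation}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
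Let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and put $G_n(z)=\zeta(|z|/n)G(z)$ and $F_n=\nabla G_n$. Each $F_n$ is globally Lipschitz and satisfies the first bound in \eqref{F} uniformly in $n$. Take $u_{0,n}\in D(H)$ with $u_{0,n}\to u_0$ in $X$. The equation with nonlinearity $F_n$ has a solution
\[
u_n\in C(\R;D(H))\cap C^1(\R;L^2),\qquad u_n(0)=u_{0,n},
\]
by \cite[Proposition 4.3.9]{CH}. It conserves the mass and the energy defined with $G_n$.

Let $A=\|u_0\|_X+1$. As long as $\|u_n\|_X\le2A$, the derivative $\partial_tu_n$ is bounded in $X^*$, so $\|u_n(t)-u_n(0)\|_2\le C_A|t|^{1/2}$. By \eqref{GN}, the quantity $\int G_n(u_n)$ then changes by at most $C_A|t|^c$ for some $c>0$. The conservation laws now show that $\|u_n\|_X\le2A$ on $[-T,T]$ for large $n$, with $T=T(A)>0$.

On this interval $F_n(u_n)-F(u_n)\to0$ in $L^\infty L^{r'}$, because $X\subset L^{r_1}$. For functions bounded by $2A$ in $X$,
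\[
\|F(u)-F(w)\|_{L^{q'}L^{r'}}\lesssim T^{1-\theta}A^{p-1}\|u-w\|_{L^qL^r}.
\]
After reducing $T(A)$, \eqref{str} shows that $u_n$ converges in $C([-T,T];L^2)$, and hence in $C([-T,T];L^r)$, to a solution $u\in L^\infty X$. The same estimate gives uniqueness in $L^\infty X$.

Weak lower semicontinuity gives $E(u(t))\le E(u_0)$. Solving back from time $t$ and using uniqueness gives the reverse inequality. So $u$ is weakly continuous in $X$ with continuous norm, whence $u\in C([-T,T];X)$. For the same reason
\begin{equation}\label{approx}
u_n(t)\to u(t)\ \text{ in }X\qquad(|t|\le T).
\end{equation}
The blow-up alternative holds because $T$ depends only on $A$.
\end{proof}

\begin{lemma}[Long time perturbation]\label{lem:pert}
Let $u,w$ be global solutions, $t_1\in\R$ and $B\ge0$.
\begin{enumerate}
\item[(i)] There is $\varepsilon(B)>0$ such that $\|w\|_{[t_1,\infty)}\le B$ and $\|e^{-i(t-t_1)H}(u-w)(t_1)\|_{[t_1,\infty)}\le\varepsilon(B)$ imply $\|u\|_{[t_1,\infty)}\le B+1$.
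\item[(ii)] If $\|u\|_\R,\|w\|_\R\le B$, then $\|u-w\|_{L^\infty L^2\cap L^qL^r}\le C(B)\|u(t_1)-w(t_1)\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\delta\in(0,1)$, split $[t_1,\infty)$ into $O(1+(B/\delta)^a)$ intervals $[\tau_{n-1},\tau_n]$ on which $w$ has norm at most $\delta$. Put $D(T)=\|u-w\|_{[t_1,T]}$. If $T\in[\tau_{n-1},\tau_n]$ and $D(T)\le\delta$, then \eqref{F} and \eqref{kato} give
\[
D(T)\le\varepsilon+C(B+1)^{p-1}D(\tau_{n-1})+C\delta^{p-1}D(T).
\]
Fix $\delta$ with $C\delta^{p-1}\le\frac12$. If $\varepsilon$ is small in terms of $B$, induction on $n$ and the continuity of $D$ give $D(T)<\delta$ for all $T$.

(ii) On any interval $I$,
\[
\|F(u)-F(w)\|_{L^{q'}(I;L^{r'})}\lesssim(\|u\|_I+\|w\|_I)^{p-1}\|u-w\|_{L^q(I;L^r)}.
\]
Split $\R$ into boundedly many intervals on which the first factor is small, and apply \eqref{str} on each.
\end{proof}

\subsection{Virial identities}

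Let $C_b^n$ denote the $C^n$ functions on $\R^d$ with bounded derivatives of order $0,\dots,n$. Write $\rho=|u|^2$ and $j=\Im(\bar u\cdot\nabla u)$.

\begin{lemma}\label{lem:vir}
Let $u$ be a solution. Let $\psi\in C_b^1$ be real, and let $W\in C_b^2$ be a real vector field with $W_i=0$ on $\Gamma_i$ for $1\le i\le k$. Then
\begin{align}
\frac d{dt}\int_\Omega\psi\rho&=2\int_\Omega\nabla\psi\cdot j,\label{mass}\\
\frac d{dt}\int_\Omega W\cdot j&=\int_\Omega\Big[2\partial_lW_m\Re(\partial_l\bar u\cdot\partial_mu)+\frac12\nabla\dv W\cdot\nabla\rho+(p-1)(\dv W)G(u)\Big]\notag\\
&\qquad+\sum_{i=1}^k\int_{\Gamma_i}\partial_iW_i\ \bar u\cdot\Lambda_iu .\label{mom}
\end{align}
\end{lemma}

\begin{proof}
We first compute for the approximate solutions $u=u_n$. Since $\psi u\in X$ and $\bar u\cdot F_n(u)$ is real, the left side of \eqref{mass} equals $2\Im\hh(\psi u,u)$. This is the right side.

Next let $Au=W\cdot\nabla u+\frac12(\dv W)u$. The field $W$ is tangent to the walls, so $A$ is skew-symmetric on $H^1(\Omega)$. Moreover $\int_\Omega W\cdot j=\Im\langle u,Au\rangle$. Therefore
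\[
\frac d{dt}\int_\Omega W\cdot j=2\Im\langle\partial_tu,Au\rangle=2\Re\langle Hu,Au\rangle+2\Re\langle F_n(u),Au\rangle .
\]
We have $u\in H^2$, and the trace of $Au$ on $\Gamma_i$ involves only derivatives along $\Gamma_i$. Hence $Au\in X$ and $\langle Hu,Au\rangle=\hh(u,Au)$.

The gradient part of $2\Re\hh(u,Au)$ consists of the first two terms of \eqref{mom} and of $\int_\Omega\dv(W|\nabla u|^2)$, which vanishes. The part on $\Gamma_i$ is
\[
\int_{\Gamma_i}(W\cdot\nabla+\dv W)(\bar u\cdot\Lambda_iu)=\int_{\Gamma_i}\partial_iW_i\ \bar u\cdot\Lambda_iu .
\]
Here we integrated by parts along $\Gamma_i$, and used that $W$ is tangent to the other walls. Finally,
\[
2\Re\langle F_n(u),Au\rangle=\int_\Omega(\dv W)\big(\bar u\cdot F_n(u)-2G_n(u)\big).
\]
Integrate in time and let $n\to\infty$, using \eqref{approx}, \eqref{F} and dominated convergence. The resulting right sides are continuous in $t$, so the identities hold in differential form.
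\end{proof}

\section{The interaction Morawetz estimate}\label{sec:mor}

\subsection{Conservation laws for the reflected densities}

Let $\mathcal R$ be the group of the $2^k$ maps that change the signs of some of the coordinates $x_1,\dots,x_k$. Extend a solution $u$ to $\R^d$ by
\[
v(t,\epsilon x)=u(t,x)\qquad(x\in\Omega,\ \epsilon\in\mathcal R).
\]
Then $v\in C_tH^1(\R^d;\C^N)$. In this section $\rho=|v|^2$ and $j=\Im(\bar v\cdot\nabla v)$, and integrals without a domain are over $\R^d$. Note that $j(\epsilon x)=\epsilon j(x)$.

The following lemma requires no tangency of the vector field.

\begin{lemma}\label{lem:refl}
We have $\partial_t\rho+2\dv j=0$ on $\R^d$. For every real vector field $Z\in C_b^2$,
\begin{align}
\frac d{dt}\int Z\cdot j&=\int\Big[2\partial_lZ_m\Re(\partial_l\bar v\cdot\partial_mv)+\frac12\nabla\dv Z\cdot\nabla\rho+(p-1)(\dv Z)G(v)\Big]\notag\\
&\qquad+\sum_{i=1}^k\sum_{\epsilon\in\mathcal R}\int_{\Gamma_i}(\partial_iZ_i)(\epsilon x)\ \bar u\cdot\Lambda_iu .\label{momR}
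\end{align}
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{mass} to $\sum_\epsilon\psi(\epsilon x)$, where $\psi$ is a test function. For the second, put $W(x)=\sum_\epsilon\epsilon Z(\epsilon x)$. On $\Gamma_i$, the terms of $W_i$ cancel in pairs, so \eqref{mom} applies. Write $\epsilon=\operatorname{diag}(\epsilon_1,\dots,\epsilon_d)$. For fixed $l,m$ and $x\in\Omega$,
\[
\partial_lW_m(x)=\sum_\epsilon\epsilon_l\epsilon_m(\partial_lZ_m)(\epsilon x),\qquad(\partial_lv)(\epsilon x)=\epsilon_l\,\partial_lu(x).
\]
The changes of variables $x\mapsto\epsilon x$ now turn \eqref{mom} into \eqref{momR}.
\end{proof}

\subsection{Decay in time average}

\begin{proposition}\label{prop:decay}
As $T\to\infty$,
\[
\frac1T\int_0^T\|u(t)\|_r^a\,dt\longrightarrow0,
\]
uniformly over all solutions with $u(0)\in PW(s_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The weight.} Let $\delta\in(0,1)$ and $J\ge1$. Below, $C_\delta$ denotes constants that may depend on $\delta$ but not on $J$, while $c$ and $C$ depend on neither. Fix a smooth $\chi:\R^d\to[0,1]$ that equals $1$ for $|x|\le1$ and vanishes for $|x|\ge1+\delta$. Put $\chi_{y,R}(x)=\chi((x-y)/R)$. Choose $R_0\ge2$ with $\|\nabla\chi\|_\infty\le\tau R_0$, where $\tau$ is given by Lemma \ref{lem:coer}. We use the averaging operation
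\[
\mathbb A[g]=\frac1J\int_{R_0}^{e^JR_0}\frac1{R^d}\int_{\R^d}g(y,R)\,dy\,\frac{dR}R .
\]
With $\varphi(z)=\int\chi^2(z-y)\chi^2(-y)\,dy$, define
\[
\Phi(z)=\frac1J\int_{R_0}^{e^JR_0}\varphi\Big(\frac zR\Big)\frac{dR}R,\qquad Z(z)=z\,\Phi(z).
\]
Then $\Phi\ge0$, $Z$ is smooth and compactly supported, and
\begin{equation}\label{Phi}
\Phi(x-x')=\mathbb A\big[\chi_{y,R}^2(x)\,\chi_{y,R}^2(x')\big].
\end{equation}
Since $\varphi(z/R)=0$ for $R<|z|/4$, we have $|\nabla^n\Phi(z)|\le C_\delta J^{-1}(1+|z|)^{-n}$ for $n=1,2$. Hence
\begin{equation}\label{DZ}
|\nabla Z-\Phi\operatorname{Id}|+|\nabla\dv Z|\le C_\delta/J .
\end{equation}

\emph{Step 2. The functional.} Let
\[
I(t)=\iint Z(x-x')\cdot j(t,x)\,\rho(t,x')\,dx\,dx'=\int(Z*\rho)\cdot j .
\]
By Lemma \ref{lem:PW}, $u$ is bounded in $X$, so $|I(t)|\le C_{\delta,J}$. By Lemma \ref{lem:refl}, the map $t\mapsto Z*\rho(t)$ is $C^1$ with values in $C_b^2$, and its derivative is $-2(\partial_lZ)*j_l$. The right side of \eqref{momR} is a bounded functional of $Z\in C_b^2$ that depends continuously on $t$. So the product rule applies to $I$.

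In the resulting formula we use \eqref{DZ} to replace $\nabla Z$ by $\Phi\operatorname{Id}$ and to drop $\nabla\dv Z$. The error is at most $C_\delta/J$. After this replacement the boundary terms are nonnegative, because $\Phi\ge0$ and $\Lambda_i\ge0$. Since $d(p-1)=2\alpha$, we obtain
\[
I'\ge2\iint\Phi(x-x')\Big[\big(|\nabla v|^2+\alpha G(v)\big)(x)\rho(x')-j(x)\cdot j(x')\Big]dx\,dx'-\frac{C_\delta}J .
\]
By \eqref{Phi}, this is
\begin{equation}\label{Iprime}
I'\ge2\mathbb A\big[D(\chi_{y,R})\big]-\frac{C_\delta}J,
\end{equation}
where
\[
D(\eta)=m(\eta)\int\eta^2\big(|\nabla v|^2+\alpha G(v)\big)-\Big|\int\eta^2j\Big|^2,\qquad m(\eta)=\int\eta^2\rho .
\]

\emph{Step 3. Coercivity.} Let $\eta=\chi_{y,R}$ with $R\ge R_0$. We may assume that $m(\eta)>0$, and we set $\xi=m(\eta)^{-1}\int\eta^2j$. Then
\[
m(\eta)\int|\nabla(\eta v)|^2-\Big|\int\eta^2j\Big|^2=m(\eta)\int|\nabla(e^{-i\xi\cdot x}\eta v)|^2 .
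\]
On the orthant $\epsilon\Omega$, the function $e^{-i\xi\cdot x}\eta v$ is the mirror image of $e^{-i(\epsilon\xi)\cdot x}\eta(\epsilon x)u(x)$. We apply Lemma \ref{lem:coer} on each orthant separately and add the results:
\[
\int|\nabla(e^{-i\xi\cdot x}\eta v)|^2+\alpha\int\eta^rG(v)\ge c\int\eta^r|v|^r .
\]
We also have $|\nabla(\eta v)|^2=\eta^2|\nabla v|^2+\eta\nabla\eta\cdot\nabla\rho+|\nabla\eta|^2\rho$ and $m(\eta)\le C$. Therefore
\[
D(\eta)\ge c\,m(\eta)\int\eta^r|v|^r-C\int(\eta^2-\eta^r)|v|^r-C\int\big(|\nabla\eta||\nabla\rho|+|\nabla\eta|^2\rho\big).
\]

Now apply $\mathbb A$. The second term contributes at most $C\delta$, since $\int(\chi^2-\chi^r)\le C\delta$. The third contributes at most $C_\delta J^{-1}\int_{R_0}^\infty R^{-2}\,dR\le C_\delta/J$. For the first, note that $|x-x'|\le1$ and $|y-x|\le R/2$ imply $\chi_{y,R}(x)=\chi_{y,R}(x')=1$. So it contributes at least $c\,\Theta(t)$, where
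\[
\Theta(t)=\iint_{|x-x'|\le1}|v(t,x)|^r|v(t,x')|^2\,dx\,dx' .
\]
Integrating \eqref{Iprime} in time, we find
\[
\frac1T\int_0^T\Theta(t)\,dt\le C\delta+\frac{C_\delta}J+\frac{C_{\delta,J}}T .
\]
Choose $\delta$ small, then $J$ large, then $T$ large. This shows that the left side tends to zero, uniformly in $u$.

\emph{Step 4. Conclusion.} Tile $\R^d$ by congruent cubes $\mathcal Q$ of diameter $1$. On each cube,
\[
\|v\|_{L^r(\mathcal Q)}\lesssim\|v\|_{L^2(\mathcal Q)}^{1-\theta}\|v\|_{H^1(\mathcal Q)}^\theta\lesssim\|v\|_{L^2(\mathcal Q)}^{1-\theta}.
\]
Hence $\|v\|_{L^r(\mathcal Q)}^{r+2/(1-\theta)}\lesssim\Theta$ for every $\mathcal Q$. On the other hand,
\[
\|v\|_{L^r(\R^d)}^r\lesssim\sup_{\mathcal Q}\|v\|_{L^r(\mathcal Q)}^{r-2}\sum_{\mathcal Q}\|v\|_{H^1(\mathcal Q)}^2 .
\]
So $\|u(t)\|_r\lesssim\Theta(t)^{c'}$ for some $c'>0$. As $\|u(t)\|_r$ is bounded, Chebyshev's inequality completes the proof.
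\end{proof}

\section{Proof of scattering}\label{sec:sca}

\subsection{Induction on the action}

For $s\le s_0$ let
\[
B(s)=\sup\{\|u\|_{[0,\infty)}:u(0)\in PW(s)\},
\]
with $B(s)=0$ if $PW(s)$ is empty. This is the case for $s<0$. Since $PW(s)$ is invariant, the same solutions satisfy $\|u\|_\R\le B(s)$.

\begin{proposition}\label{prop:bound}
We have $B(s_0)<\infty$.
\end{proposition}

\begin{proof}
It suffices to find $c_*>0$, independent of $s\le s_0$, such that $B(s-c_*)<\infty$ implies $B(s)<\infty$. By \eqref{kato}, any solution satisfies
\begin{equation}\label{near}
\|u-e^{-i(t-t_1)H}u(t_1)\|_I\le C_1\|u\|_I^p\qquad(t_1\in I).
\end{equation}
Fix $\eta>0$ with $C_1\eta^{p-1}\le\frac14$. Let $\varepsilon\in(0,\eta/8]$ and $\ell\ge1$ be parameters. Let $u(0)\in PW(s)$. We may assume that $\|u\|_{[0,t']}=\eta$ for some $t'$, since otherwise $\|u\|_{[0,\infty)}\le\eta$.

\emph{Step 1. An interval on which $u$ is small.} By Proposition \ref{prop:decay}, there is a multiple $T=T(\varepsilon,\ell)$ of $2\ell$, independent of $u$, such that $\int_{t'}^{t'+T}\|u\|_r^a\,dt\le\varepsilon^aT/(2\ell)$. Thus $[t',t'+T]$ contains an interval $I$ of length $2\ell$ with $\|u\|_I\le\varepsilon$. In the right half of $I$ we can choose $t_1$ such that
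\begin{equation}\label{quiet}
\|u(t_1)\|_r\le\varepsilon,\qquad\|u\|_{[t_1-\ell,t_1]}\le\varepsilon .
\end{equation}
Since $\|u(t)\|_r$ is bounded,
\begin{equation}\label{past}
\|u\|_{[0,t_1]}\le\eta+CT^{1/a}.
\end{equation}

\emph{Step 2. A dispersed component of $u(t_1)$.} Choose $t_0\in[0,t_1-\ell]$ with $\|u\|_{[t_0,t_1]}=\eta$, and put $z(t)=e^{-i(t-t_1)H}u(t_1)$. By \eqref{near} and \eqref{quiet},
\[
\|z\|_{[t_0,t_1]}\ge\frac{3\eta}4,\qquad\|z\|_{[t_1-\ell,t_1]}\le2\varepsilon\le\frac\eta4 .
\]
Hence $\|z\|_{[t_0,t_1-\ell]}\ge\eta/2$. By \eqref{interp} there is $t_*\le t_1-\ell$ such that $g=z(t_*)$ satisfies $\|g\|_r\ge c_1$. Here $c_1>0$ does not depend on $s$, $\varepsilon$, $\ell$ or $u$. Also $\|g\|_\omega=\|u(t_1)\|_\omega\le L$.

Let $\phi=(H+\omega)^{-1}(|g|^{r-2}g)$. By Lemma \ref{lem:lin} and the embedding $L^{r'}\subset X^*$,
\[
\|\phi\|_\omega+\|\phi\|_{r'}\le C,\qquad\langle\phi,g\rangle_\omega=\|g\|_r^r\ge c_1^r .
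\]
In particular $\|\phi\|_\omega\ge c_1^r/L$. Let $\lambda\phi$ be the orthogonal projection of $g$ onto $\C\phi$ for the inner product $\langle\cdot,\cdot\rangle_\omega$. Then $|\lambda|\le C$ and
\[
\|g-\lambda\phi\|_\omega^2\le\|g\|_\omega^2-6c_*,
\]
where $c_*>0$ does not depend on $s$, $\varepsilon$, $\ell$ or $u$. This fixes $c_*$.

Put $w=\lambda e^{-i(t_1-t_*)H}\phi$. Since $t_1-t_*\ge\ell$ and $a\theta>2$, the dispersive estimate \eqref{disp} gives
\begin{equation}\label{wsmall}
\|w\|_r\le C\ell^{-\theta},\qquad\|e^{-i(t-t_1)H}w\|_{[t_1,\infty)}\le C\ell^{1/a-\theta}.
\end{equation}

\emph{Step 3. Removal of $w$.} Let $f=u(t_1)-w=e^{-i(t_1-t_*)H}(g-\lambda\phi)$. The linear flow preserves $\|\cdot\|_\omega$. So \eqref{quiet} and \eqref{wsmall} give
\[
\frac12\|f\|_\omega^2\le\frac12\|u(t_1)\|_\omega^2-3c_*\le s+C\varepsilon^r-3c_*,\qquad
S(f)\le\frac12\|f\|_\omega^2+C(\varepsilon+\ell^{-\theta})^r .
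\]
For small $\varepsilon$ and large $\ell$, it follows that $\frac12\|f\|_\omega^2\le s_0$ and $S(f)\le s-c_*$. By Lemma \ref{lem:PW}(ii), $f\in PW(s-c_*)$.

The solution equal to $f$ at time $t_1$ therefore has norm at most $B(s-c_*)$ on $[t_1,\infty)$. Take $\ell$ so large, in terms of $B(s-c_*)$, that \eqref{wsmall} allows us to apply Lemma \ref{lem:pert}(i). Then $\|u\|_{[t_1,\infty)}\le B(s-c_*)+1$. With \eqref{past}, we conclude that
\[
B(s)\le\eta+CT(\varepsilon,\ell)^{1/a}+B(s-c_*)+1<\infty .\qedhere
\]
\end{proof}

\subsection{Convergence in the energy space}

\begin{proof}[Proof of Theorem \ref{thm:def} and of the scattering part of Theorem \ref{thm:main}]
We may assume that $u_0\ne0$, and we choose $\omega$ and $s_0$ by Lemma \ref{lem:PW}. Then $u$ is global, and $\|u\|_\R\le B(s_0)<\infty$. We treat $t\to\infty$. The argument for $t\to-\infty$ is the same.

Lemma \ref{lem:pert}(ii) with $w=0$ gives $u\in L^qL^r$, and hence $F(u)\in L^{q'}L^{r'}$. By \eqref{str}, $e^{itH}u(t)$ converges in $L^2$ to some $u_+$. Since it is bounded in $X$, we have $u_+\in X$, and the convergence is also weak in $X$. By \eqref{disp} and the density of compactly supported functions in $X$, we have $\|e^{-itH}u_+\|_r\to0$. Then \eqref{GN} gives $\|u(t)\|_r\to0$. Consequently
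\begin{equation}\label{norms}
\frac12\|u_+\|_\omega^2\le\lim_{t\to\infty}\frac12\|e^{itH}u(t)\|_\omega^2=S(u_0)<s_0 .
\end{equation}

It remains to show that the first inequality in \eqref{norms} is an equality. Let $u^{(n)}$ be the solution with $u^{(n)}(n)=e^{-inH}u_+$. Its action tends to $\frac12\|u_+\|_\omega^2$. By \eqref{norms} and Lemma \ref{lem:PW}(ii), it lies in $PW(s_0)$ for large $n$, so that $\|u^{(n)}\|_\R\le B(s_0)$. Lemma \ref{lem:pert}(ii) gives
\[
\|u^{(n)}(0)-u_0\|_2\le C\|e^{-inH}u_+-u(n)\|_2\longrightarrow0 .
\]
The sequence $u^{(n)}(0)$ is bounded in $X$, so it converges to $u_0$ weakly in $X$ and strongly in $L^r$. Hence
\[
S(u_0)\le\liminf_{n\to\infty}S(u^{(n)}(0))=\frac12\|u_+\|_\omega^2 .
\]
Weak convergence together with convergence of the norms shows that $e^{itH}u(t)\to u_+$ in $X$.
\end{proof}

\section{Proof of blow-up or grow-up}\label{sec:blow}

By Lemma \ref{lem:well}(iii), the two cases of Theorem \ref{thm:main} are exhaustive. Suppose that we are in the second. Lemma \ref{lem:well} gives $\delta>0$ such that $K(u(t))\le-\delta$ throughout the lifespan. We consider positive times, as negative times are treated in the same way.

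Choose a smooth nondecreasing $\psi_0:[0,\infty)\to[0,\infty)$ with $\psi_0(s)=s^2/2$ for $s\le1$, with $\psi_0''\le1$, and constant for large $s$. Put
\[
\psi_R(x)=R^2\psi_0(|x|/R),\qquad V_R(t)=\int_\Omega\psi_R|u|^2 .
\]
The field $\nabla\psi_R$ is radial, hence tangent to all walls. Moreover $\nabla^2\psi_R\le\operatorname{Id}$, with equality for $|x|\le R$. Suppose that $\|u(t)\|_X\le A$ on $[0,T]$. On this interval, Lemma \ref{lem:vir} gives
\[
V_R''\le4K(u)+\frac{C_A}R+C\int_{|x|>R}|u|^r .
\]
Formula \eqref{mass}, applied to a cutoff function, gives
\[
\int_{|x|>R}|u(t)|^2\le\int_{|x|>R/2}|u_0|^2+\frac{C_At}R .
\]
Interpolate between this bound and the bound in $L^{r_1}$. We find $\eta>0$ and $R_1$, depending on $A$ and $u_0$, such that $V_R''(t)\le-2\delta$ for $R\ge R_1$ and $t\le\min(T,\eta R)$. For such $R$ and $t$,
\begin{equation}\label{concave}
0\le V_R(t)\le V_R(0)+tV_R'(0)-\delta t^2 .
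\end{equation}

Assume that $u$ neither blows up nor grows up. Then one value of $A$ serves for all $T$. By dominated convergence, $V_R(0)=o(R^2)$ and $|V_R'(0)|\le2\|u_0\nabla\psi_R\|_2\|\nabla u_0\|_2=o(R)$ as $R\to\infty$. Taking $t=\eta R$ in \eqref{concave} gives a contradiction for large $R$.

Finally, let $|x|u_0\in L^2$. Then $V_R(0)$ and $V_R'(0)$ are bounded independently of $R$. For any $T<T_+$, apply \eqref{concave} with $t=T$ and $R$ large. We obtain $\delta T^2\le C(1+T)$, with $C$ independent of $T$. Hence $T_+<\infty$, and the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
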